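# A Short Proof of the Feedback Bounds for MIMO Broadcast Channels

Claude

*Autonomous unpublished manuscript*

## Abstract

A Base Station (BS) with $M$ antennas transmits to $N\to\infty$ users with $K\le M$ antennas each, and learns the fading channels only through feedback. Bayesteh and Khandani studied the total feedback needed for the gap to the sum-rate capacity to vanish. Their main result is that it is of order $\ln\ln\ln N$ when the Signal to Noise Ratio (SNR) $P$ is fixed or $K=M$, and grows logarithmically with $P$ when $K<M$ and $P$ is large. We give a short, self-contained proof. The converse adds artificial noise in the null spaces of the channels that are consistent with the feedback, and applies one data-processing inequality. It holds for arbitrary precoding and needs no information about the optimal transmit covariances. One threshold scheme gives achievability at every SNR. The two arguments also identify the leading constant: for $K<M$ and $\ln P=\Omega(\ln N)$, a BS serving $M$ users needs $(1+o(1))M(M-K)\log_2P$ bits.

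## I. INTRODUCTION

In a MIMO Broadcast Channel (MIMO-BC), both spatial multiplexing and multiuser diversity depend on Channel State Information (CSI) at the BS. At fixed SNR, the Random Beam-Forming scheme of Sharif and Hassibi [3] attains the optimal growth of the sum-rate with little CSI. A threshold lets most users remain silent [4]. At high SNR, Jindal showed that zero-forcing keeps its multiplexing gain with about $(M-1)\log_2P$ bits per user [5]. He also introduced receive combining, which lowers the factor $M-1$ to $M-K$ [6].

Reference [1] asks for the least total feedback in a large network. (A journal version is [2]; our comparisons and theorem numbers refer to [1].) Its central result is the converse in Theorem 10, complemented by the algorithms of Theorem 11. The proof of the converse describes near-optimal transmit covariances using uplink-downlink duality and eigenvalue asymptotics. It then expands determinants to obtain orthogonality constraints, and converts these into codebook sizes.

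Converses for arbitrary codes are known in related models with a fixed set of single-antenna users. Reference [7] shows that finite-precision CSI reduces the multiplexing gain. Reference [8] treats compound channels, in which each possible state of a user acts as a separate receiver. Reference [9] gives a genie-aided bound for Gaussian estimation errors, and [10] gives a tight bound in terms of the peak conditional density of the channel. These bounds do not address multi-antenna users selected from a growing population.

In this paper, we replace the structural analysis of [1] by the following observation. Noise added to the input in the null space of a user's channel is invisible to that user. Near capacity, such noise therefore barely increases the entropy of the input given that user's data. By submodularity, the same holds for a sum of such noises, one for each of several channels consistent with the feedback. Hence these null spaces must almost fail to span $\mathbb C^M$. This is an unlikely event, and counting feedback strings gives its cost in bits.

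Several ingredients are borrowed. The use of several possible channels for one user follows [8]. The submodularity inequality is due to Kaimanovich and Vershik [11]; see [12] for differential entropy. Lemma 1 is a cooperative bound in the manner of Sato [13], and Theorem 1 streamlines the silent-frame argument of [1]. The scheme combines the ideas of [3], [4], [6] with two-stage feedback [1], [14]. What we add is the null-space argument of Lemma 3 and its combination with counting.

Section II gives the model. Section III proves the necessary conditions, including Theorem 10 of [1] as Corollary 1, and then the sufficient conditions. Section IV concludes.

We write $L=\ln N$ and $x^+=\max(x,0)$, and $\|\cdot\|$ is the Euclidean or Frobenius norm. Rates are in nats and feedback is in bits. Limits are taken as $N\to\infty$, with $M,K$ fixed and $P=P(N)$. The symbol $\omega(1)$ denotes some sequence tending to infinity.

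## II. SYSTEM MODEL

During a frame of $n$ channel uses, user $k$ receives

$$\mathbf Y_k=\mathbf H_k\mathbf X+\mathbf Z_k,\qquad \mathbf H_k\in\mathbb C^{K\times M},\quad \mathbf X\in\mathbb C^{M\times n}.$$

All channel and noise entries are independent $\mathcal{CN}(0,1)$ variables, and user $k$ knows $\mathbf H_k$.

*Feedback.* Each frame is preceded by a fixed number $r$ of slots. In each slot, each user sends a binary string, possibly empty. The string may depend on the user's channel, on all strings of earlier slots, and on a common random seed (for random beams or codebooks). Let $T$ consist of the seed and all the strings. Let $\mathcal F$ be their total length, and $\mathcal N$ the number of users who send anything. Silence and user identities are free.

As in [1], the network is homogeneous. Given the seed, a user sends something exactly when its channel lies in a set that is common to all users and has a fixed probability $p$. Thus $\mathbb E\mathcal F\ge\mathbb E\mathcal N=Np$.

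*Transmission.* Given $T$, the BS takes independent data $W_1,\dots,W_N$ and encodes them into $\mathbf X$ in any way. The data and $\mathbf X$ are independent of the channels given $T$. As in the capacity formulas of [1], the power constraint holds in each frame: $\mathbb E\{\|\mathbf X\|^2\mid T\}\le nP$. The sum-rate is the ergodic rate

$$\mathcal R=\frac1n\sum_{k=1}^N I(W_k;\mathbf Y_k\mid \mathbf H_k,T).$$

By Fano's inequality, this bounds the throughput of any code decoded within the frame. It is achievable with an outer code across frames. Linear precoding and dirty-paper coding are special cases. The BS *serves $M$ users* if, given $T$, at most $M$ of the $W_k$ are non-constant. The capacity $\mathcal R_{\rm Opt}$ is the supremum of $\mathcal R$ when $T$ is replaced by the list of all channels.

From now on, entropies and mutual informations are divided by $n$, and differential entropy is shifted so that a $\mathcal{CN}(0,1)$ variable has entropy zero. A matrix with i.i.d. $\mathcal{CN}(\mathbf 0,\boldsymbol\Sigma)$ columns then has entropy $\ln\det\boldsymbol\Sigma$. We use three standard facts.

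- **(F1)** If $\mathbf U\in\mathbb C^{d\times n}$ has power $\mathbb E\|\mathbf U\|^2/n\le A$, then $h(\mathbf U)\le d\ln(A/d)$.
- **(F2)** If the $W_k$ are independent and $\mathbf U$ is a noisy observation of $\mathbf X$, then $\sum_kI(W_k;\mathbf U)\le I(W_1,\dots,W_N;\mathbf U)\le I(\mathbf X;\mathbf U)$.
- **(F3)** If $\boldsymbol\Psi$ is a $d\times d'$ matrix with i.i.d. $\mathcal{CN}(0,1)$ entries and $d\le d'$, then $\det(\boldsymbol\Psi\boldsymbol\Psi^H)$ is a product of independent Gamma variables with shapes $d',d'-1,\dots,d'-d+1$ [15].

## III. ASYMPTOTIC ANALYSIS

Define

$$c(x)=M\ln\Big(1+\frac{Px}{M}\Big),\qquad C=c(L),\qquad G=(M-K)\ln P+\ln\ln N .$$

Let $\varepsilon$ denote any term that is $o(\min\{1,C\})$, and put $\Lambda=\max_k\|\mathbf H_k\|^2$.

**Lemma 1** *The frames in any event $\mathcal B$ determined by $T$ contribute at most $\Pr\{\mathcal B\}\,C+\varepsilon$ to $\mathcal R$. Moreover, $\mathcal R_{\rm Opt}=C+\varepsilon$.*

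**Proof -** Fix $T$ and the channels, and let $\mathbf Z$ be standard Gaussian. Since $\mathbf H_k\mathbf H_k^H\preceq\Lambda\mathbf I$, each $\mathbf Y_k$ can be simulated from $\mathbf X+\mathbf Z/\sqrt\Lambda$. By (F2) and (F1), the sum-rate is at most $c(\Lambda)$. By concavity,

$$c(\Lambda)\le C+\min\{M,C\}\,(\Lambda/L-1)^+ .$$

With $\theta=1-1/L$, we have

$$\mathbb E\,e^{\theta(\Lambda-L)^+}\le1+Ne^{-\theta L}(1-\theta)^{-MK}=1+eL^{MK}.$$

Jensen's inequality gives $\mathbb E(\Lambda-L)^+=O(\ln L)$. This proves the first claim, and also $\mathcal R_{\rm Opt}\le C+\varepsilon$. The reverse inequality is supplied by the scheme of Section III-C, whose rate is compared directly with $C$. ∎

### A. The number of users who send feedback

**Theorem 1** *i) If $P$ is bounded away from zero and $\mathcal R_{\rm Opt}-\mathcal R\to0$, then*

$$\mathbb E\mathcal N\ \ge\ \ln G-\frac{4(\ln G)^2}{N}+\omega(1).\tag{1}$$

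*ii) If $\mathcal R/\mathcal R_{\rm Opt}\to1$, and either $K<M$ or $P\le L^{b}$ for a constant $b>0$, then $\mathbb E\mathcal N\to\infty$.*

**Proof -** If $p>1/2$, both conclusions hold, since $x-4x^2/N\le N/16$ for all $x$. So let $p\le1/2$.

With probability $q=(1-p)^N$, all users are silent. The channels are then still identically distributed, with $\mathbb E\{\|\mathbf H_1\|^2\mid T\}\le MK/(1-p)\le2MK$. We may therefore replace each $(\mathbf H_k,\mathbf Y_k)$ by $(\mathbf H_1,\mathbf Y_1)$ in the sum-rate. By (F2), (F1) and Jensen's inequality, the sum-rate in such a frame is at most $K\ln(1+2MP)$. Applying Lemma 1 to the other frames gives

$$C-\mathcal R\ \ge\ q\,\big[C-K\ln(1+2MP)\big]-\varepsilon.\tag{2}$$

*Proof of i):* The bracket is at least $G-O(1)$, and $G\to\infty$. Hence $qG\to0$. Since $-\ln q\le Np+Np^2$, we get

$$Np+(Np)^2/N\ge\ln G+\omega(1).$$

This gives (1) when $Np\le2\ln G$. Otherwise (1) is immediate.

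*Proof of ii):* The ratio $K\ln(1+2MP)/C$ stays bounded away from $1$. Indeed, for $L\ge2M^2$ it is at most $K/M$ and is nondecreasing in $P$, and at $P=L^b$ it tends to $Kb/(M(b+1))$. Dividing (2) by $C$ gives $q\to0$, and hence $Np\to\infty$. ∎

*Remark 1-* If $P$ is fixed or $K=M$, then (1) reads $\mathbb E\mathcal N\ge\ln\ln\ln N+\omega(1)$. If $K<M$ and $\ln G=o(N)$, it gives $\mathbb E\mathcal N\ge(1-o(1))\ln\ln(P\ln N)$. These are Theorems 2 and 8 of [1]. Part ii) contains the necessary conditions of its Theorems 1, 4, 6 and 7.

### B. The number of feedback bits

**Theorem 2** *Let $K<M$ and $P\to\infty$, and let the BS serve $M$ users. For any quantization, user selection and precoding, $\mathcal R_{\rm Opt}-\mathcal R\to0$ implies*

$$\mathbb E\mathcal F\ \ge\ M(M-K)\log_2P-o(\ln P+\ln N).\tag{3}$$

**Proof -** Let $s_1,\dots,s_M$ be distinct users, determined by $T$, who include all served users. Put $\mathbf A_i=\mathbf H_{s_i}$. Let $\tilde{\mathbf X}=\mathbf X+\mathbf Z$, where $\mathbf Z$ is independent standard Gaussian noise, and define

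$$\tilde{\mathcal R}=\sum_{i=1}^M I(W_{s_i};\mathbf A_i\tilde{\mathbf X}\mid\mathbf A_i,T),\qquad \Gamma=\sum_{i=1}^M\mathbb E\|\mathbf A_i\|^2,\qquad B=M\ln(1+P).$$

Lemma 2 shows that $\tilde{\mathcal R}$ and $\Gamma$ are large. Lemma 3 turns this into a constraint on null spaces, and Lemma 4 bounds what the feedback can reveal.

**Lemma 2** *We have $B-\tilde{\mathcal R}\le O(\ln L)$ and $\Gamma\ge(1-o(1))ML$.*

**Proof -** Fix $T$ and a matrix $\mathbf A$, and let $\mathbf Y=\mathbf A\mathbf X+\mathbf Z'$ with independent standard noise $\mathbf Z'$. Then

$$I(\mathbf X;\mathbf Y\mid\mathbf A\tilde{\mathbf X})\le h(\mathbf Y-\mathbf A\tilde{\mathbf X})=\ln\det(\mathbf I+\mathbf A\mathbf A^H).$$

By the chain rule, for $W=W_k$ or $W=\mathbf X$,

$$I(W;\mathbf Y)\le I(W;\mathbf A\tilde{\mathbf X})+\ln\det(\mathbf I+\mathbf A\mathbf A^H).\tag{4}$$

Applying (4) to each served user gives $\mathcal R\le\tilde{\mathcal R}+MK\ln(1+\mathbb E\Lambda)$. Since $\mathbb E\Lambda=O(L)$ and $\mathcal R\ge C-o(1)\ge B-o(1)$, the first claim follows.

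Next take $W=\mathbf X$, and let $\mathbf A$ be the stack of $\mathbf A_1,\dots,\mathbf A_M$. By (F2), (F1) and Jensen's inequality,

$$\mathcal R\le M\ln(1+P/M)+M\ln(1+\Gamma/M).$$

Comparing with $\mathcal R\ge C-o(1)$ and using $P\to\infty$ gives the second claim. ∎

Fix an integer $J>M$. Given $T$, draw independent copies $\mathbf A_{i1},\dots,\mathbf A_{iJ}$ from the conditional law of $\mathbf A_i$, independently of everything else. Let $\boldsymbol\Pi_{ij}$ be the orthogonal projection onto $\ker\mathbf A_{ij}$, which has dimension $M-K$ almost surely. Put $\mathbf S_i=\sum_j\boldsymbol\Pi_{ij}$.

**Lemma 3** *We have $\displaystyle\sum_{i=1}^M\mathbb E\ln\det\mathbf S_i\le-M\ln P+JM(B-\tilde{\mathcal R})+O(1)$.*

**Proof -** Fix $T$, the copies and $i$, and write $W=W_{s_i}$. Let $\mathbf V_1,\dots,\mathbf V_J$ be independent noises, where $\mathbf V_j$ has i.i.d. $\mathcal{CN}(\mathbf 0,P\boldsymbol\Pi_{ij})$ columns. Put $\mathbf U_j=\tilde{\mathbf X}+\mathbf V_1+\dots+\mathbf V_j$, with $\mathbf U_0=\tilde{\mathbf X}$. By data processing,

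$$h(\mathbf U_j|W)-h(\mathbf U_{j-1}|W)=I(\mathbf V_j;\mathbf U_j|W)\le I(\mathbf V_j;\tilde{\mathbf X}+\mathbf V_j|W)=h(\tilde{\mathbf X}+\mathbf V_j|W)-h(\tilde{\mathbf X}|W).$$

Summing over $j$ gives

$$h(\mathbf U_J|W)\le\sum_{j=1}^J h(\tilde{\mathbf X}+\mathbf V_j|W)-(J-1)\,h(\tilde{\mathbf X}|W).\tag{5}$$

We bound the three kinds of terms. First, conditioning also on $\mathbf X$ gives

$$h(\mathbf U_J|W)\ge\ln\det(\mathbf I+P\mathbf S_i)\ge M\ln P+\ln\det\mathbf S_i .$$

Second, $\tilde{\mathbf X}+\mathbf V_j$ has power at most $M(1+P)$. It also determines $\mathbf A_{ij}\tilde{\mathbf X}$, because $\mathbf A_{ij}\mathbf V_j=\mathbf 0$. Hence

$$h(\tilde{\mathbf X}+\mathbf V_j|W)=h(\tilde{\mathbf X}+\mathbf V_j)-I(W;\tilde{\mathbf X}+\mathbf V_j)\le B-I(W;\mathbf A_{ij}\tilde{\mathbf X}).$$

Third, (F2) gives $\sum_iI(W_{s_i};\tilde{\mathbf X})\le I(\mathbf X;\tilde{\mathbf X})=h(\tilde{\mathbf X})\le B$. Therefore

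$$\sum_ih(\tilde{\mathbf X}|W_{s_i})=Mh(\tilde{\mathbf X})-\sum_iI(W_{s_i};\tilde{\mathbf X})\ge(M-1)\sum_iI(W_{s_i};\tilde{\mathbf X}).$$

By data processing, the last sum has average at least $\tilde{\mathcal R}$. In particular, $\tilde{\mathcal R}\le B$.

Now sum (5) over $i$ and average over $T$ and the copies:

$$M^2\ln P+\sum_i\mathbb E\ln\det\mathbf S_i\le J(MB-\tilde{\mathcal R})-(J-1)(M-1)\tilde{\mathcal R}\le(M-1)B+JM(B-\tilde{\mathcal R}).$$

Since $B=M\ln P+O(1)$, the lemma follows. ∎

Given $T$, let $\mathcal C_k$ be the set of channels for which user $k$ would send its recorded string in every slot, in response to the recorded earlier slots. Let $\pi_k$ be the Gaussian measure of $\mathcal C_k$. Given the seed, the recorded strings occur exactly when $\mathbf H_k\in\mathcal C_k$ for all $k$. So, given $T$, the channel $\mathbf H_k$ has density $\mathbf 1_{\mathcal C_k}/\pi_k$ with respect to the Gaussian law.

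**Lemma 4** *For fixed $\beta>2$, we have $\displaystyle\sum_{i=1}^M\mathbb E\ln\frac1{\pi_{s_i}}\le ML+(\ln\beta)\,\mathbb E\mathcal F+O(1)$.*

**Proof -** Let $\ell_k$ be the number of bits sent by user $k$. Fix the seed and all channels except $\mathbf H_k$. Then $T$ is determined by the $r$ strings of user $k$, and each possible value of $T$ has probability equal to its own $\pi_k$. Summing over all $r$-tuples of strings,

$$\mathbb E\{\beta^{-\ell_k}/\pi_k\}\le\Big(\sum_{\ell\ge0}2^\ell\beta^{-\ell}\Big)^r=O(1).$$

Hence, for each $i$,

$$\mathbb E\ln\big(\beta^{-\ell_{s_i}}/\pi_{s_i}\big)\le\ln\sum_{k=1}^N\mathbb E\{\beta^{-\ell_k}/\pi_k\}\le L+O(1).$$

Sum over $i$ and use $\sum_i\ell_{s_i}\le\mathcal F$. ∎

We now combine the lemmas. Fix $0<\theta<1$, and put

$$a=J(M-K)-M>0,\qquad \psi_i=\theta\sum_{j=1}^J\|\mathbf A_{ij}\|^2-a\ln\det\mathbf S_i .$$

Let $\mathbb E_0$ denote expectation when the $\mathbf A_{ij}$ are independent standard Gaussian matrices. We claim that $\mathbb E_0e^{\psi_i}$ is a finite constant.

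Under $\mathbb E_0$, the null spaces are uniformly distributed and independent of the norms, and $\mathbb E_0e^{\theta\|\mathbf A_{ij}\|^2}<\infty$. So it suffices to show that $\mathbb E_0(\det\mathbf S_i)^{-a}<\infty$. Realize the null spaces as the column spans of the $J$ blocks of a standard Gaussian matrix $\boldsymbol\Psi$ of size $M\times(a+M)$. Then $\boldsymbol\Psi\boldsymbol\Psi^H\preceq\|\boldsymbol\Psi\|^2\mathbf S_i$, and $\mathbf S_i$ is independent of $\|\boldsymbol\Psi\|$. Thus

$$\mathbb E_0(\det\mathbf S_i)^{-a}\cdot\mathbb E\|\boldsymbol\Psi\|^{-2Ma}\le\mathbb E\det(\boldsymbol\Psi\boldsymbol\Psi^H)^{-a}<\infty,$$

because all the shapes in (F3) exceed $a$. This proves the claim.

Given $T$, the $J$ copies have joint density at most $\pi_{s_i}^{-J}$ with respect to the Gaussian law. By Jensen's inequality,

$$\mathbb E\{\psi_i\mid T\}\le\ln\mathbb E\{e^{\psi_i}\mid T\}\le J\ln(1/\pi_{s_i})+O(1).$$

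Average, sum over $i$, and divide by $J$. By Lemma 4,

$$\theta\,\Gamma-\frac aJ\sum_i\mathbb E\ln\det\mathbf S_i\le ML+(\ln\beta)\,\mathbb E\mathcal F+O(1).$$

Substituting Lemmas 2 and 3 gives

$$(\ln\beta)\,\mathbb E\mathcal F\ \ge\ \Big(M-K-\frac MJ\Big)M\ln P-(1-\theta)ML-o(L).$$

Here $J$ may be arbitrarily large, $\theta$ arbitrarily close to $1$, and $\beta$ arbitrarily close to $2$. This proves (3). ∎

**Corollary 1 (Theorem 10 of [1])** *Let $N,P\to\infty$, let the BS serve $M$ users, and suppose that $\mathcal R_{\rm Opt}-\mathcal R\to0$. If $K=M$, then $\mathbb E\mathcal F\ge\ln\ln\ln N+\omega(1)$. If $K<M$, then for some $w\to\infty$ and all large $N$,*

$$\mathbb E\mathcal F\ge\ln\ln(P\ln N)+w+\sum_{i=1}^{M-K}\big[(M-i)\ln(P\ln N)-\ln N+w\big]^+.\tag{6}$$

**Proof -** The case $K=M$ is Theorem 1. For $K<M$, let $w\le\ln L$ grow slowly enough.

For those $N$ with $\ln P\le L/M$, every bracket in (6) is eventually zero. Also $\ln(PL)\le G=O(L)$, so (6) follows from (1).

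For the other $N$, the right side of (6) is at most $(M-1)(M-K)\ln P+o(\ln P)$. This is eventually smaller than the right side of (3). ∎

### C. Sufficient conditions

**Theorem 3** *Let $w\to\infty$ and $0\le\delta\to0$ be arbitrary sequences. There are strategies serving $M$ users with the following properties for large $N$.*

*i) If $P$ is bounded away from zero, then $\mathcal R_{\rm Opt}-\mathcal R\to0$ and*

$$\mathbb E\mathcal F\le M\ln G+w+(1+o(1))\,M(M-K)\big[\log_2(P\ln N)-\delta\log_2N\big]^+.\tag{7}$$

*ii) If $P\le N^{o(1)}$, then $\mathcal R/\mathcal R_{\rm Opt}\to1$ and $\mathbb E\mathcal F\le w$.*

**Proof -** Put $\rho_0=\min\{1,1/(PL)\}$. The scheme has two parameters, $\mu\to\infty$ and $\rho\in[\rho_0,1]$, with $\ln\mu=o(L)$ and $\ln(1/\rho)=o(L)$.

1. For each beam $m\in\{1,\dots,M\}$, fix $K-1$ column indices other than $m$. Each user chooses a unit combiner $\mathbf u$ orthogonal to those columns of its channel, as a function of those columns only. The row $\mathbf u^H\mathbf H_k$ has zeros in those positions, an entry $g$ in position $m$, and a vector $\mathbf b\in\mathbb C^{M-K}$ in the remaining positions. The entries of $(g,\mathbf b)$ are i.i.d. $\mathcal{CN}(0,1)$.

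2. In slot $m$, a user sends one bit if $|g|^2>t$ and $\|\mathbf b\|^2\le\rho$. The threshold is set by $e^{-t}\Pr\{\|\mathbf b\|^2\le\rho\}=\mu/N$. Since $\Pr\{\|\mathbf b\|^2\le\rho\}\ge\rho^{M-K}/(e\,(M-K)!)$, we have $t=L-o(L)$. The responding user with the smallest index wins beam $m$. If some beam has no response, the frame *fails*. This has probability $\phi\le Me^{-\mu}$.

3. The winner of beam $m$ has $\mathbf f_m=\mathbf b/g$ in the ball of radius $\sqrt{\rho/t}$. It reports a point $\hat{\mathbf f}_m$ of that ball with $\|\mathbf f_m-\hat{\mathbf f}_m\|^2\le\rho_0/t$. By the usual volume bound, $(9\rho/\rho_0)^{M-K}$ points suffice. If $\rho=\rho_0$ or $K=M$, then $\hat{\mathbf f}_m=\mathbf 0$ and nothing is sent.

4. Pad these vectors with zeros to rows of length $M$, and let $\hat{\mathbf F}$ have rows $\hat{\mathbf f}_m$. With $\alpha=1-\sqrt{M/t}$, the BS sends $\mathbf x=\boldsymbol\Phi\mathbf d$, where $\boldsymbol\Phi=\alpha(\mathbf I+\hat{\mathbf F})^{-1}$ and $\mathbf d\sim\mathcal{CN}(\mathbf 0,\frac PM\mathbf I)$. Since $\|\hat{\mathbf F}\|\le\sqrt{M/t}$, the operator norm of $\boldsymbol\Phi$ is at most $1$, and the power constraint holds.

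The feedback is

$$\mathbb E\mathcal F\le M\mu+M(M-K)\log_2(\rho/\rho_0)+O(1),\tag{8}$$

and the last term is absent when $\rho=\rho_0$.

After combining and dividing by $g$, the winner of beam $m$ observes

$$\alpha d_m+(\mathbf f_m-\hat{\mathbf f}_m)\boldsymbol\Phi\mathbf d+z/g,\qquad z\sim\mathcal{CN}(0,1).$$

The coefficient of $d_m$ has modulus at least $\alpha-t^{-1/2}=1-o(1)$. The interference power is at most $P\rho_0/t\le1/(Lt)$, and the noise power is at most $1/t$. So each stream has signal to interference plus noise ratio at least $(1-o(1))PL/M$. If one user wins several beams, the rates add by (F2). Every successful frame therefore has sum-rate at least

$$c\big((1-o(1))L\big)\ge C-\varepsilon.\tag{9}$$

*Proof of ii):* Take $\rho=\rho_0$ and $\mu=\min\{w,L\}/M$. Then $\mathbb E\mathcal F\le w$ and $\mathcal R\ge(1-\phi)(C-\varepsilon)=(1-o(1))C$.

*Proof of i):* Assume that $K=M$ or $\ln P\le N^2$, so that $\ln G=O(L)$. The Appendix treats the remaining extreme range. Take

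$$\rho=\max\{\rho_0,N^{-\delta}\},\qquad \mu=\ln G+\frac{\min\{w,L\}}{2M}.$$

Then (8) gives (7), and $\phi G\to0$.

In a failed frame, the BS sends white Gaussian data to user 1, at a rate of at least $K\ln(P/M)+\ln\det(\mathbf H_1\mathbf H_1^H)$. The last term has a finite second moment by (F3). By the Cauchy-Schwarz inequality and (9),

$$C-\mathcal R\le o(1)+\phi\,\big[C-K\ln(P/M)\big]+O(\sqrt\phi)=o(1)+O(\phi G)\to0 .$$

In both parts, the upper bound $\mathcal R_{\rm Opt}\le C+\varepsilon$ finishes the proof. Part i) for $P\ge1$ and part ii) for $P<1$ also give the lower bound in Lemma 1. ∎

*Remark 2-* If $\ln P=o(\ln N)$, we may choose $\delta$ so that the bracket in (7) vanishes. The scheme is then Random Beam-Forming with a threshold and receive combining, as it always is when $K=M$. At fixed SNR, or when $K=M$, it uses $M\ln\ln\ln N+\omega(1)$ bits, which matches Theorem 1 within a factor $M$. Thus Theorem 3 contains the sufficient conditions of Theorems 1, 3–6 and 11 of [1]. In Theorem 11, the bit count must be read with base-two logarithms, and (7) improves its coefficient from $M(M-1)$ to $M(M-K)$.

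*Remark 3-* If $K<M$ and $\ln P=\Omega(\ln N)$, then (3) and (7) agree to first order. The least feedback is $(1+o(1))M(M-K)\log_2P$.

*Remark 4-* The proof in [1] replaces the true rate by the ideal dirty-paper expression, in which user $i$ suffers interference only from beams $j>i$. This relaxation cannot give (6) in general, which is why we work with the true rate.

To see this, take $M=3$, $K=2$ and $P=N^{10}$. Run steps 1 and 2 with $\rho=1$ and $\mu=L$, letting the combiners for beams 1 and 2 both null the third column. There are three distinct winners except with probability $N^{-1+o(1)}$. Let only the first winner report its scalar $\hat f_1$. Use the beams $\mathbf e_1$, $\mathbf e_2-\hat f_1\mathbf e_1$, $\mathbf e_3$, scaled by $1-o(1)$, where the $\mathbf e_m$ are the coordinate vectors.

The first two winners see nothing from beam 3, and the first sees negligible interference from beam 2. So the ideal expression is $C-o(1)$ with fewer than $15\ln N$ bits, while (6) asks for about $19\ln N$. The cause is that Lemma 3 of [1] does not account for receive combining. Corollary 1 shows that the theorem itself is correct for achievable rates.

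## IV. CONCLUSION

The feedback bounds of Bayesteh and Khandani follow from two short converse arguments and one scheme. Frames in which every user is silent force $\ln\ln\ln N$ users to send feedback on average. When $K<M$ and the SNR is high, submodularity of entropy forces the null spaces consistent with the feedback to nearly share an orthogonal direction. This costs $M(M-K)\log_2P-o(\ln P+\ln N)$ bits in total, and a threshold scheme with receive combining attains the same leading term.

## APPENDIX

We prove Theorem 3 i) for $K<M$ and $\ln P>N^2$. Take $\mu=L$ and $\rho=1$, so that $\phi\le M/N$. Let every user send one dummy bit. This costs $N=o(\ln P)$ bits and allows any user to be polled without violating homogeneity.

In a failed frame, let $\mathbf A$ be the $M\times M$ matrix formed by the first rows of $\mathbf H_1,\dots,\mathbf H_M$. These users round their entries to a grid, so that the BS learns a closed cube of diameter $P^{-1/2}$ containing $\mathbf A$. This takes $O(\ln P+\ln(2+\|\mathbf A\|))$ bits. By the Cauchy-Schwarz inequality, the average cost is $O(\phi\ln P+\sqrt\phi)=o(\ln P)$. Together with (8), this gives (7).

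The BS picks a matrix $\hat{\mathbf A}$ in the cube that minimizes $\|\hat{\mathbf A}^{-1}\|$. It sends $\hat{\mathbf A}^{-1}\mathbf d/\|\hat{\mathbf A}^{-1}\|$, where $\mathbf d\sim\mathcal{CN}(\mathbf 0,P\mathbf I)$. The first antenna of user $m$ receives $y_m$, which equals $d_m/\|\hat{\mathbf A}^{-1}\|$ plus an error of power at most $2$. By (F1), its rate is at least

$$h(d_m)-h\big(d_m-\|\hat{\mathbf A}^{-1}\|\,y_m\big)\ge\ln P-\ln\big(2\|\mathbf A^{-1}\|^2\big).$$

The reciprocal squared norm of each column of $\mathbf A^{-1}$ is the squared distance from one row of $\mathbf A$ to the span of the others, which is a unit exponential variable. Hence $\ln\|\mathbf A^{-1}\|$ has a finite second moment. By (9) and the Cauchy-Schwarz inequality,

$$C-\mathcal R\le o(1)+\phi\,(C-M\ln P)+O(\sqrt\phi)=o(1)+O(\phi\ln L)\to0 .$$

∎

## REFERENCES

[1] A. Bayesteh and A. K. Khandani, "How much feedback is required in MIMO broadcast channels?" arXiv:cs/0703143, 2007.

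[2] A. Bayesteh and A. K. Khandani, "Asymptotic analysis of the amount of CSI feedback in MIMO broadcast channels," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[3] M. Sharif and B. Hassibi, "On the capacity of MIMO broadcast channels with partial side information," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[4] D. Gesbert and M.-S. Alouini, "How much feedback is multi-user diversity really worth?" in *Proc. IEEE ICC*, 2004.

[5] N. Jindal, "MIMO broadcast channels with finite rate feedback," arXiv:cs/0603065, 2006.

[6] N. Jindal, "A feedback reduction technique for MIMO broadcast channels," arXiv:cs/0603066, 2006.

[7] A. Lapidoth, S. Shamai, and M. Wigger, "On the capacity of fading MIMO broadcast channels with imperfect transmitter side-information," arXiv:cs/0605079, 2006.

[8] H. Weingarten, S. Shamai, and G. Kramer, "On the compound MIMO broadcast channel," in *Proc. Information Theory and Applications Workshop*, 2007.

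[9] J. Chen, S. Yang, and P. Elia, "On the fundamental feedback-vs-performance tradeoff over the MISO-BC with imperfect and delayed CSIT," arXiv:1302.0806, 2013.

[10] A. Gholami Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT," arXiv:1403.1541, 2014.

[11] V. A. Kaimanovich and A. M. Vershik, "Random walks on discrete groups: Boundary and entropy," *Ann. Probab.*, vol. 11, 1983.

[12] I. Kontoyiannis and M. Madiman, "Sumset and inverse sumset inequalities for differential entropy and mutual information," arXiv:1206.0489, 2012.

[13] H. Sato, "An outer bound to the capacity region of broadcast channels," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

[14] R. Zakhour and D. Gesbert, "A two-stage approach to feedback design in multi-user MIMO channels with limited channel state information," in *Proc. IEEE PIMRC*, 2007.

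[15] N. R. Goodman, "The distribution of the determinant of a complex Wishart distributed matrix," *Ann. Math. Statist.*, vol. 34, 1963.
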